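# A SHORT PROOF OF THE ERGODIC THEOREM BEHIND OPTIMALLY DENSE PACKINGS OF HYPERBOLIC SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bowen and Radin based their notion of an optimally dense packing of hyperbolic space on an extension of Nevo's ergodic theorem, in which ball averages converge on an invariant set of full measure. We give a short proof of this theorem, Nevo's included, from the theorems of Birkhoff and Wiener on flows. The main point is that the ball averages of a radial function can be read off along any horocycle. The freedom to choose the horocycle both identifies the limit and makes the set of convergence invariant.

Subject Classification: 37A30, 22F10, 52C17

## 0. Introduction

The density of a packing is usually measured by the fraction of a large ball that it covers. In hyperbolic space $\mathbb H^n$ a fixed proportion of the volume of a large ball lies near its boundary, so this fraction may have no limit, or a limit that changes with the center. Bowen and Radin [BoR1] avoided such pathologies by working with invariant probability measures on a space of packings. Returning from measures to individual packings requires an ergodic theorem valid for all centers at once. This is the main result of [BoR2], restated as Theorem 2 below.

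The known proofs have two stages. The first is convergence almost everywhere, which Nevo [Nev] and Nevo and Stein [NeS] obtained from estimates on spherical functions. The simplest proof we know is that of Bowen and Nevo [BoN], who write ball averages as rotated, weighted averages along a horocycle. They use the Howe–Moore theorem [HoM] and a weighted version of Birkhoff's theorem, treat the hyperbolic plane first, and then transfer the result to higher dimensions.

The second stage extracts an invariant set. In [BoR2] this is done by comparing balls with nearby centers, proving that upper and lower limits are continuous along orbits, and intersecting over a countable dense set of isometries. Gorodnik and Nevo [GoN] extended the result to an invariance principle for general families of averages.

Our aim is a proof in one stage, for all $n\ge 2$, which quotes nothing from the ergodic theory of semisimple groups. The passage from balls to horocycles is the idea of [BoN]. What we add is a way to exploit the fact that *any* horocycle will do. Since all horocycles give the same limit, a short Hilbert space computation shows that the limit is constant, and the Howe–Moore theorem is not needed. Since one good horocycle is enough, Fubini's theorem supplies one for every point of an explicit invariant set, and the second stage is not needed.

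Section I gives notation and two examples, and section II states the results. The proof, in section III, depends on neither the examples nor the packing results.

## I. Balls and horocycles

Fix $n\ge2$. We use the upper half space model of $\mathbb H^n$, with points $(v,y)$, $v\in\mathbb R^{n-1}$, $y>0$, and origin $O=(0,1)$. Then

$$\cosh d\big(O,(v,y)\big)=\frac{|v|^2+y^2+1}{2y}.\tag{1}$$

Let $G$ be the group of orientation preserving isometries, and let $K$ be the stabilizer of $O$, with Haar probability measure $dk$. The group $G$ is unimodular. We normalize its Haar measure $\lambda$ so that $g\mapsto gO$ carries it to volume. Put $\tilde B_r=\{g\in G: d(O,gO)\le r\}$, so that

$$V(r):=\lambda(\tilde B_r)=\omega\int_0^r\sinh^{n-1}\rho\,d\rho,\tag{2}$$

where $\omega$ is the area of the unit sphere in $\mathbb R^n$.

A function $\varphi$ on $G$ is *radial* if $\varphi(g)$ depends only on $d(O,gO)$. As $K$ is transitive on each sphere about $O$, this is the same as $\varphi(kgk')=\varphi(g)$ for all $k,k'\in K$.

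Finally, let $u_t\in G$ be the translation $(v,y)\mapsto(v+te_1,y)$. Its orbits in $\mathbb H^n$ are horocycles.

**Example 1 (moving the center).** By symmetry the half plane $v\ge0$ in $\mathbb H^2$ has density $1/2$ about $O$. About other centers its density takes every value in $(0,1)$ [BoR2, Example 1]. So convergence of ball averages to a given number is not in general preserved by isometries.

**Example 2 (moving the horocycle).** In $\mathbb H^2$ we have $V(r)=2\pi(\cosh r-1)$. By (1), the disk about $O$ whose boundary passes through $(t,y)$ has area $\pi[t^2+(y-1)^2]/y$. Along the horocycle of height $y$, area therefore accumulates at the rate $2\pi t/y$. The weight is polynomial in $t$ rather than exponential, and after normalization it does not depend on $y$. Lemma 1 below is the general form of this observation.

## II. Density about every center

### a. The ergodic theorem

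For a flow $u_t$ on a space $X$ and a function $f\ge0$, write

$$A_Tf(x)=\frac1T\int_0^T f(u_tx)\,dt .$$

The only ergodic theorem we quote is the following classical one [Bir, Wie]; see also [Kre, Chapter 1]. The flow is not assumed to be ergodic.

**Theorem 1 [Birkhoff, Wiener].** *Let $u_t$ be a jointly measurable, measure preserving flow on a probability space $(X,\mu)$, and let $0\le f\in L^p(X,\mu)$, $1<p<\infty$. As $T\to\infty$, $A_Tf$ converges almost everywhere to a function $\bar f$ with $\int\bar f\,d\mu=\int f\,d\mu$. Moreover $\sup_{T>0}A_Tf$ is integrable.*

From it we prove the theorem of Bowen and Radin.

**Theorem 2.** *Suppose $G$ acts continuously on a compact metric space $X$, and $\mu$ is an invariant, ergodic Borel probability measure. For each $f\in L^p(X,\mu)$, $1<p<\infty$, there is a $G$-invariant Borel set $Z$ with $\mu(Z)=1$ such that, for every $x\in Z$,*

$$\lim_{r\to\infty}\frac1{V(r)}\int_{\tilde B_r}f(gx)\,d\lambda(g)=\int_X f\,d\mu.\tag{3}$$

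Note: We take $f$ to be Borel. Altering it on a Borel null set $N$ is harmless, because the points $x$ with $gx\notin N$ for almost every $g$ form an invariant set of full measure. We use ergodicity in its standard functional form [BeM, Chapter I]: if $F\circ g=F$ almost everywhere for each $g\in G$, then $F$ is almost everywhere constant.

We prove Theorem 2 in section III, after recording its consequences for packings.

### b. Optimally dense packings

We follow the framework of [BoR1, BoR2]. Let $\mathcal B$ be a finite collection of bodies in $\mathbb H^n$. Let $\Sigma_{\mathcal B}$ consist of those packings by congruent copies of these bodies which meet every such copy. With the topology of uniform convergence on compact sets it is a compact metrizable space, on which $G$ acts continuously. Let $F(\mathcal P)$ be $1$ if the packing $\mathcal P$ covers $O$, and $0$ otherwise. Write $B_r(q)$ for the ball of radius $r$ about $q$.

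**Definition 1.** The *density* of an invariant probability measure $\mu$ on $\Sigma_{\mathcal B}$ is $D(\mu)=\int F\,d\mu$.

**Theorem 3.** *If $\mu$ is ergodic, then $\mu$-almost every packing $\mathcal P$ satisfies*

$$\lim_{r\to\infty}\frac{\operatorname{vol}[\mathcal P\cap B_r(q)]}{V(r)}=D(\mu)\quad\text{for all }q\in\mathbb H^n.\tag{4}$$

Proof. We have $F(g\mathcal P)=1$ exactly when $\mathcal P$ covers $g^{-1}O$. Inversion preserves both $\lambda$ and $\tilde B_r$, so

$$\int_{\tilde B_r}F(g\mathcal P)\,d\lambda(g)=\operatorname{vol}[\mathcal P\cap B_r(O)].$$

Take $Z$ from Theorem 2 with $f=F$. If $\mathcal P\in Z$ and $q=hO$, then $h^{-1}\mathcal P\in Z$, and (3) at $h^{-1}\mathcal P$ is (4). ∎

**Definition 2.** An ergodic measure is *optimally dense* if it maximizes $D$ among ergodic measures. A packing is *optimally dense* if, for some optimally dense $\mu$, it satisfies (4) and its orbit is dense in the support of $\mu$.

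It was proved in [BoR1] that an optimally dense measure exists for every $\mathcal B$. We quote this, as [BoR2] does, and use it only in the next statement.

**Theorem 4.** *Every finite collection $\mathcal B$ has an optimally dense measure $\mu$, and $\mu$-almost every packing is optimally dense.*

Proof. Let $U$ run through the members of a countable base which meet the support of $\mu$. Each $GU$ is open, invariant and of positive measure, hence of full measure. A packing lying in the support and in every $GU$ has its orbit dense in the support. Now apply Theorem 3. ∎

## III. Proof of Theorem 2

The first lemma is calculus. Its hypothesis involves an isometry $h$ and its conclusion does not.

**Lemma 1.** *Let $\varphi:G\to[0,\infty]$ be a radial, locally integrable Borel function, and let $L<\infty$. If for some $h\in G$*

$$\lim_{T\to\infty}\frac1T\int_0^T\varphi(u_th)\,dt=L,\qquad\text{then}\qquad\lim_{r\to\infty}\frac1{V(r)}\int_{\tilde B_r}\varphi\,d\lambda=L.$$

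Proof. Let $\rho(t)=d(O,u_thO)$. By (1), $Q(t)=\cosh\rho(t)$ is a quadratic polynomial with positive leading coefficient. Fix $t_0\ge0$ with $Q'(t_0)>0$. On $[t_0,\infty)$ the function $\rho$ increases smoothly to infinity, and by (2)

$$w(t):=\frac{d}{dt}V(\rho(t))=\omega\,\big(Q(t)^2-1\big)^{(n-2)/2}\,Q'(t).$$

So $w$ is positive, increasing, and asymptotic to a positive multiple of $t^{2n-3}$. In particular $Tw(T)=O\big(V(\rho(T))\big)$.

By hypothesis $E(T):=\int_{t_0}^T[\varphi(u_th)-L]\,dt$ is $o(T)$. Using polar coordinates, substituting $\rho(t)$ for the radius, and integrating by parts, we get

$$\int_{\tilde B_{\rho(T)}\setminus\tilde B_{\rho(t_0)}}(\varphi-L)\,d\lambda=\int_{t_0}^T[\varphi(u_th)-L]\,w(t)\,dt=E(T)w(T)-\int_{t_0}^TE(t)w'(t)\,dt.$$

The right side has absolute value at most $2w(T)\max_{[t_0,T]}|E|$, which is $o\big(V(\rho(T))\big)$. The omitted ball $\tilde B_{\rho(t_0)}$ contributes only a finite constant. ∎

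From now on $X$ and $\mu$ are as in Theorem 2, and $A_Tf$ and $\bar f$ refer to the action of the translations $u_t$ on $X$. The next lemma is a special case of Moore's ergodicity theorem [Moo], but it also follows quickly from Lemma 1.

**Lemma 2.** *If $0\le f\in L^p(X,\mu)$ is $K$-invariant, then $\bar f=\int f\,d\mu$ almost everywhere.*

Proof. Suppose first that $f$ is bounded, so that $A_Tf\to\bar f$ in $L^2$. The function $\varphi(g)=\langle f\circ g,f\rangle$ is bounded, nonnegative and radial. For every $h\in G$,

$$\frac1T\int_0^T\varphi(u_th)\,dt=\langle (A_Tf)\circ h,f\rangle\longrightarrow\langle\bar f\circ h,f\rangle .$$

By Lemma 1 this limit is a number $c$ independent of $h$. Consequently

$$\langle\bar f\circ h,\,f\circ u_t\rangle=\langle\bar f\circ(hu_{-t}),\,f\rangle=c$$

for all $h$ and $t$. Averaging over $t\in[0,T]$ and letting $T\to\infty$ gives $\langle\bar f\circ h,\bar f\rangle=c$ for all $h$, the identity included. Thus $\|\bar f\circ h-\bar f\|_2^2=2c-2c=0$. By ergodicity $\bar f$ is constant, and so equals $\int f\,d\mu$.

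For general $f$, apply this to $\min(f,m)$ and let $m\to\infty$, to get $\bar f\ge\int f\,d\mu$ almost everywhere. The two sides have the same integral, so they are equal. ∎

Proof of Theorem 2. By linearity we may assume $f\ge0$. We may also assume $f$ is $K$-invariant, with values in $[0,\infty]$. Indeed, replacing it by $x\mapsto\int_Kf(kx)\,dk$ keeps it in $L^p$ and changes neither side of (3), at any $x$.

Put $L=\int f\,d\mu$ and define

$$\Phi(x)=\begin{cases}f(x)+\sup_{T>0}A_Tf(x)&\text{if }A_Tf(x)\to L,\\ \infty&\text{otherwise.}\end{cases}$$

This function is Borel, since $A_Tf(x)$ is left continuous in $T$ and so rational $T$ suffice. By Theorem 1 and Lemma 2 it is integrable. Let

$$Z=\{x\in X:\ g\mapsto\Phi(gx)\text{ is locally integrable on }G\}.\tag{5}$$

Replacing $x$ by $g_0x$ translates the function $g\mapsto\Phi(gx)$ on the right, so $Z$ is invariant. By Fubini's theorem $Z$ is Borel and has full measure, because for each positive integer $m$

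$$\int_X\int_{\tilde B_m}\Phi(gx)\,d\lambda(g)\,d\mu(x)=V(m)\int_X\Phi\,d\mu<\infty .$$

Fix any $x\in Z$. Right multiplication by $K$ preserves $\lambda$ and each $\tilde B_r$, so

$$\int_{\tilde B_1}\int_K\Phi(hkx)\,dk\,d\lambda(h)=\int_{\tilde B_1}\Phi(gx)\,d\lambda(g)<\infty .$$

Hence we can choose $h$ for which $k\mapsto\Phi(hkx)$ is integrable on $K$. This function dominates $A_Tf(hkx)$ for all $T$, and wherever it is finite $A_Tf(hkx)\to L$.

Now let $\varphi(g)=\int_Kf(gkx)\,dk$, a radial function. By dominated convergence,

$$\frac1T\int_0^T\varphi(u_th)\,dt=\int_KA_Tf(hkx)\,dk\longrightarrow L .$$

Also, for every $r$,

$$\int_{\tilde B_r}\varphi\,d\lambda=\int_{\tilde B_r}f(gx)\,d\lambda(g),$$

and this is finite since $f\le\Phi$. So Lemma 1 applies to $\varphi$ and gives (3). ∎

## IV. Summary

Theorem 2 was previously obtained by proving an almost everywhere theorem and then improving its exceptional set. Here the invariant set (5) is written down first, and convergence is checked at each of its points, with no comparison of balls about different centers. Relative to the horocyclic proof of [BoN], which also treats sectors and other groups of rank one, we have dispensed with the Howe–Moore theorem, the weighted ergodic theorem and its maximal inequality, and the reduction to dimension two.

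The hypotheses enter only lightly. The topology of $X$ serves only to make the action jointly measurable. The assumption $p>1$ serves only to make $\sup_TA_Tf$ integrable, and for the bounded function $F$ of Theorems 3 and 4 this is automatic. Wiener [Wie] proved the same integrability whenever $f\log^+f$ is integrable, so the proof also covers the class $L\log L$ considered in [BoN]. It cannot cover $L^1$, where the theorem fails already for $n=2$ [BoB].
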